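\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Id{\mathrm{Id}}
\def\Cov{\mathrm{Cov}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\begin{document}

\title{Fisher information convergence for arbitrary equivariant statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for translation or regression equivariant statistics of i.i.d. observations with finite Fisher information, convergence in law with second moments already implies convergence in Fisher information. The statistics only need to be measurable, the limit need not be normal, and the assumption on the observations cannot be dropped. We also give two quantitative forms. For regular densities, the Fisher information distance to the normal law is equivalent to the squared Wasserstein distance, up to logarithms and the sum of squared leverages. It is also bounded, with a dimension-free constant, by that sum plus the mean square of the nonlinear part of the statistic. We deduce the rate $1/n$ for $M$-, $L$- and Hodges--Lehmann estimators, and the rate $d^2/n$ for regression $M$-estimators with balanced designs. The proofs rest on a representation of the score function which also applies to non-equivariant statistics and to dependent observations.
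\end{abstract}

\section{Introduction}
Let $F$ be a random vector in $\R^d$ with density $p_F$ and score function $\rho_F=\nabla p_F/p_F$. Its Fisher information, and its Fisher information distance to a second random vector $Y$, are
$$I(F)=\E|\rho_F(F)|^2,\qquad I(F\|Y)=\E|\rho_F(F)-\rho_Y(F)|^2 .$$
For a standard normal vector $Z$, the quadratic Wasserstein distance $W_2$ and the relative entropy $D$ satisfy
\begin{equation}\label{chain}
W_2^2(F,Z)\le 2D(F\|Z)\le I(F\|Z).
\end{equation}
Upper bounds on $I(F\|Z)$ are therefore very informative. They are also hard to obtain, because they concern the derivative of a density which is rarely explicit. The known results fall into three groups.

\noindent$\bullet$ For normalized sums of i.i.d. variables, Johnson and Barron \cite{JB} proved convergence in Fisher information as soon as this information is finite for one of the sums. The rate $1/n$ was obtained under a Poincar\'e inequality in \cite{ABBN,JB}, and under a fourth moment by Bobkov, Chistyakov and G\"otze \cite{BCG}. See \cite{DWX} for recent multivariate bounds. Johnson \cite{J} treated weakly dependent sums after adding Gaussian noise to them.

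\noindent$\bullet$ For nonlinear statistics, bounds on Wiener chaos appear in \cite{HMP,NN}. A general method is due to Dung \cite{Dung}, whose paper is our starting point. It applies to twice continuously differentiable statistics, and requires moments of the Stein kernels of the observations and of their derivatives. It also requires negative moments of an auxiliary statistic, to be checked in each case.

\noindent$\bullet$ For estimators, results concern weaker modes of convergence. Boos \cite{Boos} proved local limit theorems for translation and scale statistics. Cardone, Dytso and Rush \cite{CDR} obtained $D=O(n^{-1/2})$ for central order statistics. Barnes and Dytso \cite{BD} proved entropic convergence of the maximum likelihood estimator in one-parameter families, assuming a bound on the Fisher information or on the derivative of its density. They proposed $M$-estimators and multivariate estimators as next steps.

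Many statistics in daily use, such as the median, Huber's estimator or the Hodges--Lehmann estimator, are not even continuously differentiable. What they have in common is a symmetry. Let $A$ be an $n\times d$ matrix with $A^TA=\Id$ and rows $a_1,\dots,a_n\in\R^d$. A Borel map $F:\R^n\to\R^d$ is {\it equivariant} if
$$F(x+Au)=F(x)+u\qquad\text{for all }x\in\R^n,\ u\in\R^d .$$
We write $F$ for $F(X_1,\dots,X_n)$. In the linear model $A\theta+X$, this is the error of an arbitrary regression equivariant estimator of $\theta$. In the {\it location model} $d=1$, $a_i=n^{-1/2}$, it is $\sqrt n$ times the error of an arbitrary translation equivariant estimator. Put
$$L:=\sum_{i=1}^n|a_i|^4 .$$
This is the sum of squared leverages. It equals $1/n$ in the location model and $d^2/n$ when all leverages are equal. Call a density {\it regular} if its score $\rho$ is locally absolutely continuous and $\E[\rho^4+\rho'^2]<\infty$. For i.i.d. observations, our main results are the following.

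\medskip\noindent(A) {\it Let $I(X_1)<\infty$, let $d$ be fixed and let $L\to0$. If equivariant statistics $F_n$ converge to some $Y$ in law and with second moments, then $I(F_n\|Y)\to0$. This fails for every nondegenerate law with finite variance and $I(X_1)=\infty$} (Theorem \ref{main1}).

\medskip\noindent(B) {\it Let the density be regular. If $F=\sum_ia_i\psi(X_i)+\Delta$ is equivariant, $\E\psi=0$ and $\E\psi^2=1$, then
$$I(F\|Z)\le C\,(\E|\Delta|^2+L),$$
where $C$ depends only on the density and on $\E\psi^4$} (Theorem \ref{main2}(a)).

\medskip\noindent(C) {\it Let the density be regular. For every equivariant $F$, the chain (\ref{chain}) can be reversed:
$$I(F\|Z)\le C\,\delta\log^6(e+1/\delta),\qquad \delta=W_2^2(F,Z)+L,$$
where $C$ depends only on the density and on $d$} (Theorem \ref{main2}(b)).

\medskip
No smoothness of $F$ and no negative moment is involved. Theorem \ref{main2} also allows non-identical distributions and, with a suitable replacement for $L$, any densities with bounded Fisher information.

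\noindent{\bf About our approach.} For equivariant $F$ one has $\rho_F(F)=-\E[S|F]$ with $S=-\sum_ia_i\rho(X_i)$. This gives the classical bound $I(F)\le\E|S|^2$, cf. \cite{Kl}. As pointed out in \cite{Dung}, the resulting estimate $I(F\|Z)\le\E|S-F|^2$ does not tend to zero even for sums. The remedy there was to construct another weight $S$, close to $F$. We keep the original weight and use another of its properties: its derivative along the translations is almost constant. We introduce
$$M=F-\lambda S+\text{(a suitable independent Gaussian noise)}$$
and show that, given $M$, the score of $F$ is almost $-(F-M)/\lambda$. Thus $F$ is nearly $M$ plus an independent normal vector, in a strong sense and with a dimension-free error. This is a finite-sample counterpart of H\'ajek's convolution theorem \cite{Haj}. Two Gaussian smoothings are then available, one between $M$ and $F$ and one inside $M$. Together they convert transport estimates into Fisher information estimates.

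Section \ref{s2} fixes the notation. Section \ref{s3} proves general bounds which do not assume equivariance. Section \ref{s4} contains (A)--(C) and the applications to estimators. In Section \ref{s5} we treat Markov chains and discuss sharpness.

\section{Notations and lifts}\label{s2}
We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, and $\|\cdot\|_p$ for $L^p$ norms. The letters $N,N',N_1,\dots$ denote standard normal vectors, independent of each other and of everything else. We set $I(Y)=\infty$ unless $Y$ has a density whose square root lies in the Sobolev space $H^1(\R^d)$. Inside expectations we abbreviate $r_i(X_i)$ to $r_i$. We use the following standard facts.

\noindent$\bullet$ If $S\in L^2$ and $\E[\nabla g(Y)]=\E[Sg(Y)]$ for all $g\in C_c^\infty$, then $I(Y)<\infty$, $\rho_Y(Y)=-\E[S|Y]$ and $2\nabla\sqrt{p_Y}=\rho_Y\sqrt{p_Y}$; see \cite{BR}.

\noindent$\bullet$ If $G$ is normal with nondegenerate covariance at most $\sigma^2\Id$, the inequalities of Talagrand \cite{Tal} and Gross \cite{Gr} give
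\begin{equation}\label{lsi}
W_2^2(Y,G)\le2\sigma^2D(Y\|G)\le\sigma^4I(Y\|G).
\end{equation}
The HWI inequality \cite{OV} gives $D(Y\|Z)\le W_2(Y,Z)\sqrt{I(Y\|Z)}$. Also, $\|\sqrt p-\sqrt q\|_2^2\le D(p\|q)$ for any two densities.

\noindent$\bullet$ By the joint convexity of relative entropy (cf. \cite{BGL}),
\begin{equation}\label{smooth}
D(Y+cN\|Y'+cN)\le W_2^2(Y,Y')/(2c^2).
\end{equation}

\noindent$\bullet$ Apply $\E h(Y)\le D(Y\|Z)+\log\E e^{h(Z)}$ to $h(y)=\frac14|y|^2\ind_{\{|y|^2>8\ell\}}$. Since $\E e^{3|Z|^2/8}=2^d$, we get
\begin{equation}\label{tail}
\E\big[|Y|^2\ind_{\{|Y|^2>8\ell\}}\big]\le4D(Y\|Z)+2^{d+2}e^{-\ell}.
\end{equation}

\noindent$\bullet$ Since $A^TA=\Id$, we have $\sum_ia_ia_i^T=\Id$ and, for all real numbers $b_i$,
\begin{equation}\label{design}
\Big|\sum_ib_ia_i\Big|^2\le\sum_ib_i^2,\qquad\Big|\sum_ib_ia_ia_i^T\Big|^2\le\sum_ib_i^2|a_i|^2 .
\end{equation}

\begin{defn}\label{lift}
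Let $F$ be a random vector in $\R^d$ and let $0<\lambda\le1/4$. A {\it $\lambda$-lift} of $F$ consists of square integrable random vectors $R,S$, a square integrable random $d\times d$ matrix $K$, and a deterministic symmetric matrix $J$ with $\lambda J\le\frac12\Id$, such that
\begin{equation}\label{ibp}
\E\big[\nabla_x\varphi(F,R)+K^T\nabla_y\varphi(F,R)\big]=\E[S\,\varphi(F,R)]
\end{equation}
for all $\varphi=\varphi(x,y)\in C_b^1(\R^{2d})$. Its {\it defect} is
$$\eps:=\E|S-R|^2+2\lambda\,\E|K-J|^2 .$$
\end{defn}
One should think of vector fields which move $F$ at unit speed. Then $S$ is their integration by parts weight, $R$ is a smooth approximation of $S$, and $K$ is the derivative of $R$ along the fields.

\begin{defn}
For independent $X_1,\dots,X_n$ with finite Fisher informations and scores $\rho_i$, we put
$$\Omega:=\inf\sum_{i=1}^n\Big(|a_i|^2\,\E(r_i+\rho_i)^2+|a_i|^4\,\E[r_i'^2+r_i^4]\Big),$$
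where the infimum runs over locally absolutely continuous $r_1,\dots,r_n:\R\to\R$.
\end{defn}
For regular densities, $\Omega\le L\max_i\E[\rho_i'^2+\rho_i^4]$. For i.i.d. observations with only $I(X_1)<\infty$, we have $\Omega\le d\,\E(r+\rho)^2+L\,\E[r'^2+r^4]$ for every $r\in C_c^\infty$. Hence $\Omega\to0$ when $d$ is fixed and $L\to0$.

\begin{lem}\label{eqlift}
Let $X_1,\dots,X_n$ be independent with $I(X_i)\le\kappa$, and let $\lambda=1/(4+8\kappa)$. Every equivariant $F$ has a $\lambda$-lift of the form
$$R=\sum_ia_ir_i(X_i),\qquad S=-\sum_ia_i\rho_i(X_i),\qquad J=\Cov(R),$$
where $\E r_i=0$, $\E r_i^2\le4\kappa$ and $\eps+\sum_i|a_i|^4\E r_i^4\le64\,\Omega$.
\end{lem}
\begin{proof}
We have $\Omega>0$, since no score vanishes identically. Choose $r_i$ for which the sum defining $\Omega$ is at most $2\Omega$. If $\E(r_i+\rho_i)^2>\kappa$, replace $r_i$ by $0$; this does not increase the sum. Then center each $r_i$; this multiplies the sum by at most $16$. Now $\E r_i^2\le4\kappa$, so $\lambda J\le\frac12\Id$. Put $K=\sum_ia_ia_i^Tr_i'(X_i)$.

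Let $q$ be the joint density of the observations. On each line parallel to the $j$-th column of $A$, the map $F$ is affine, so $q\,\varphi(F,R)$ is locally absolutely continuous there. Its derivative in this direction is the $j$-th coordinate of $q\,(\nabla_x\varphi+K^T\nabla_y\varphi-S\varphi)$. The function and its derivative are integrable on $\R^n$. By Fubini's theorem the derivative has integral zero, which is (\ref{ibp}).

Clearly $\E|S-R|^2=\sum_i|a_i|^2\E(r_i+\rho_i)^2$. Since $\E r_i'=-\E[r_i\rho_i]$,
$$K-J=\sum_ia_ia_i^T\big(r_i'(X_i)-\E r_i'\big)-\sum_ia_ia_i^T\,\E[r_i(r_i+\rho_i)].$$
Independence and (\ref{design}) give $\E|K-J|^2\le\sum_i|a_i|^4\E r_i'^2+4\kappa\,\E|S-R|^2$. Therefore $\eps\le2\E|S-R|^2+\sum_i|a_i|^4\E r_i'^2$, and the claim follows.
\end{proof}

\section{General Fisher information bounds}\label{s3}
In this section $F$ is any random vector having a $\lambda$-lift with defect $\eps$. We set
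$$B:=\big(\lambda(\Id-\lambda J)\big)^{1/2},\qquad M:=F-\lambda R+BN,$$
and note that $B^2\ge\frac\lambda2\Id$. All our bounds come from the next representation.

\begin{prop}\label{rep}
There is a random vector $\eta$ with $\E|\eta|^2\le\eps$ such that
\begin{equation}\label{score}
\rho_F(F)=-\E\Big[\frac{F-M}\lambda+\eta\,\Big|\,F\Big].
\end{equation}
Moreover,
\begin{equation}\label{conv}
D\big((F,M)\,\big\|\,(M+\sqrt\lambda N',M)\big)\le\lambda\eps/2 .
\end{equation}
\end{prop}
\begin{proof}
{\it Step 1.} Let $g\in C_b^1(\R^{2d})$, with partial gradients $\nabla_1g$ and $\nabla_2g$. Conditionally on $N$, apply (\ref{ibp}) to $\varphi(x,y)=g(x,x-\lambda y+BN)$. With all functions evaluated at $(F,M)$, we get
$$\E\big[\nabla_1g+(\Id-\lambda K^T)\nabla_2g\big]=\E[Sg].$$
The gradient of $g(F,M)$ with respect to $N$ is $B\nabla_2g$. Gaussian integration by parts thus gives
$$\E\big[(\Id-\lambda K^T)\nabla_2g\big]=\E\big[(\Id-\lambda K^T)B^{-1}N\,g\big].$$
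Now $(\Id-\lambda J)B^{-1}=B/\lambda$ and $R-BN/\lambda=(F-M)/\lambda$. Hence
\begin{equation}\label{key}
\E[\nabla_1g]=\E\Big[\Big(\frac{F-M}\lambda+\eta\Big)g\Big],\qquad\eta:=S-R+\lambda(K-J)^TB^{-1}N .
\end{equation}
By the independence of $N$, $\E|\eta|^2=\E|S-R|^2+\lambda^2\E|(K-J)^TB^{-1}|^2\le\eps$. Taking $g$ to depend only on its first argument, we obtain (\ref{score}).

\noindent{\it Step 2.} In (\ref{key}) take $g(x,m)=g_1(x)g_2(m)$, with $g_1$ in a countable $C^1$-dense subset of $C_c^\infty$ and $g_2$ arbitrary. We find that, for almost every $m$, the conditional law $\nu_m$ of $F$ given $M=m$ has score
$$-\frac{x-m}\lambda-\E[\eta\,|\,F=x,M=m].$$
By (\ref{lsi}), the relative entropy of $\nu_m$ with respect to the law of $m+\sqrt\lambda N'$ is at most $\frac\lambda2\E[\,|\eta|^2\,|M=m]$. Integrating in $m$ proves (\ref{conv}).
\end{proof}

\subsection{Bounds using a linear approximation}
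\begin{thm}\label{gen}
We have
$$I(F\|Z)\le4\eps+\frac4\lambda\,D\big(M\,\|\,\sqrt{1-\lambda}\,Z\big).$$
\end{thm}
\begin{proof}
Put $V=(F-M)/\lambda-F$. By (\ref{score}), $I(F\|Z)\le2\eps+2\E|\E[V|F]|^2$. Let $G=\sqrt{1-\lambda}\,Z$, and let $\mathcal D$ be the relative entropy of $(F,M)$ with respect to $(G+\sqrt\lambda N',G)$. The chain rule and (\ref{conv}) give
$$\mathcal D\le D(M\|G)+\lambda\eps/2 .$$
The map $(F,M)\mapsto(F,V)$ is a linear bijection. It sends the reference pair to two {\it independent} centered normal vectors, with covariances $\Id$ and $(\lambda^{-1}-1)\Id$. Apply the chain rule again, this time conditioning on $F$. The difference of two means is at most the $W_2$ distance, so the first inequality in (\ref{lsi}) gives $\E|\E[V|F]|^2\le2\mathcal D/\lambda$. The theorem follows.
\end{proof}

\begin{rem}
Nothing is lost here beyond a constant. For $\lambda=1/4$, $R=F$, $S=-\rho_F(F)$ and $K=J=\Id$, inequalities (\ref{smooth}) and (\ref{chain}) show that the right hand side is at most $28\,I(F\|Z)$. The gain is that $R$ may be far from $F$.
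\end{rem}

To estimate the entropy of $M$ we need a bound for smoothed sums. Its proof is a short version of the exchangeable pair argument of Bonis \cite{Bonis}. A sharp bound without smoothing is given in \cite{FSWW}.

\begin{lem}\label{sum}
Let $\xi_i$ be independent and centered with $\E\xi_i^2\le s^2$, let $U=\sum_ia_i\xi_i$, and let $c>0$. If $G$ is centered normal with the covariance of $U+cN$, then
$$W_2^2(U+cN,G)\le8c^{-2}(1+s^2/c^2)^3\sum_i|a_i|^4\E\xi_i^4 .$$
\end{lem}
\begin{proof}
By scaling we may take $c=1$. Put $Y=U+N$ and $\Sigma=\Cov(U)\le s^2\Id$. Since $\rho_Y(Y)=-\E[N|Y]$,
$$\rho_Y(Y)-\rho_G(Y)=(\Id+\Sigma)^{-1}\E[U-\Sigma N\,|\,Y].$$
Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and set
$$\zeta_i=\xi_i'-\xi_i,\quad h_i=\zeta_ia_i,\quad\chi_i=\ind_{\{|h_i|\le1\}},\quad e_i=e^{\langle h_i,N\rangle-|h_i|^2/2}.$$
Exchanging $\xi_i$ and $\xi_i'$, and then shifting $N$, we get for bounded $g$
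$$\E[h_i\chi_ig(Y)]=-\E[h_i\chi_ig(Y+h_i)]=-\E[h_i\chi_ie_ig(Y)].$$
So $\theta_i:=-h_i(1-\chi_i)+\frac12h_i\chi_i(e_i-1)$ satisfies $\E[\theta_i|Y]=-\E[h_i|Y]=\E[a_i\xi_i|Y]$. Consequently $I(Y\|G)\le\E|\Xi|^2$, where $\Xi=\sum_i\theta_i-\Sigma N$.

Given $N$, the $\theta_i$ are independent, and
$$\E|\theta_i|^2=\E\big[|h_i|^2(1-\chi_i)+\tfrac14|h_i|^2\chi_i(e^{|h_i|^2}-1)\big]\le\E|h_i|^4 .$$
By the symmetry of $\zeta_i$, we have $\E[\Xi|N]=\sum_ib_ia_i$ with
$$b_i=\tfrac12\E\big[\zeta_i\big(\chi_i(e_i-1)-\langle h_i,N\rangle\big)\,\big|\,N\big].$$
The Cauchy--Schwarz inequality gives
$$\E b_i^2\le\tfrac{s^2}2\,\E\big[\chi_i(e^{|h_i|^2}-1-|h_i|^2)+(1-\chi_i)|h_i|^2\big]\le\tfrac{s^2}2\,\E|h_i|^4 .$$
With (\ref{design}) we obtain $\E|\Xi|^2\le(1+s^2)\sum_i\E|h_i|^4$. To finish, use $\E\zeta_i^4\le8\E\xi_i^4$ and (\ref{lsi}) with $\sigma^2=1+s^2$.
\end{proof}

\begin{thm}\label{lin}
Let $X_1,\dots,X_n$ be independent and let $F=W+\Delta$, where
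\begin{equation}\label{W}
W=\sum_ia_i\psi_i(X_i),\qquad\E\psi_i=0,\quad\E\psi_i^2\le\kappa,\quad\Cov(W)=\Id .
\end{equation}
Suppose that the lift satisfies $R=\sum_ia_ir_i(X_i)$, $\E r_i=0$, $\E r_i^2\le4\kappa$, $J=\Cov(R)$ and $\E[SS^T]\le\kappa\,\Id$. Then
$$I(F\|Z)\le C\Big(\eps+\E|\Delta|^2+\sum_i|a_i|^4\,\E[\psi_i^4+r_i^4]\Big),$$
where $C$ depends only on $\kappa$ and $\lambda$.
\end{thm}
\begin{proof}
We may assume that the right hand side is finite. Put $U=W-\lambda R$, $c=\sqrt\lambda/2$, $B_0=(B^2-2c^2\Id)^{1/2}$ and $\tau^2=1-5\lambda/4$. In law,
$$M=U+\Delta+cN_1+B_0N_2+cN_3,\qquad\sqrt{1-\lambda}\,Z=\tau Z+cN_3 .$$
Let $G$ be centered normal with the covariance of $U+cN_1$, and let $\Sigma=\Cov(U+cN_1+B_0N_2)$. By (\ref{smooth}) and the triangle inequality,
$$D\big(M\|\sqrt{1-\lambda}\,Z\big)\le\frac2\lambda\Big(\|\Delta\|_2+W_2(U+cN_1,G)+|\Sigma^{1/2}-\tau\Id|\Big)^2 .$$
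Lemma \ref{sum}, with $\xi_i=(\psi_i-\lambda r_i)(X_i)$, bounds the middle term.

For the last term, note that $\E[WR^T]$ is symmetric, that $\Cov(U)=\Id-2\lambda\E[WR^T]+\lambda^2J$, and that $B^2=\lambda\Id-\lambda^2J$. Hence
$$\Sigma-\tau^2\Id=2\lambda\big(\Id-\E[WR^T]\big).$$
Applying (\ref{ibp}) to truncations of the coordinates of $x$ gives $\E[FS^T]=\Id$. Therefore, by Bessel's inequality,
$$\big|\Id-\E[WR^T]\big|=\big|\E[W(S-R)^T]+\E[\Delta S^T]\big|\le\sqrt\eps+\sqrt\kappa\,\|\Delta\|_2 .$$
Finally, $|\Sigma^{1/2}-\tau\Id|\le|\Sigma-\tau^2\Id|/\tau$. Theorem \ref{gen} completes the proof.
\end{proof}

\subsection{Bounds using only the law of the statistic}
Let $p$ be the density of $F$, and let $\tilde p$ be that of the Gaussian mixture $M+\sqrt\lambda N'$. In this subsection $C$ depends only on $d$ and $\lambda$.

\begin{lem}\label{close}
We have $\|\sqrt p-\sqrt{\tilde p}\|_2^2\le\lambda\eps/2$ and, for every $\ell\ge1$,
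$$\|\nabla\sqrt p-\nabla\sqrt{\tilde p}\|_2^2\le C(\ell\eps+e^{-\ell}).$$
\end{lem}
\begin{proof}
Let $\mu$ be the law of $M$. Write $\alpha_x(m)^2$ and $\tilde\alpha_x(m)^2$ for the densities of the two pairs in (\ref{conv}) with respect to $dx\otimes\mu(dm)$, with $\alpha_x,\tilde\alpha_x\ge0$. With norms and inner products taken in $L^2(\mu)$,
$$\sqrt{p(x)}=\|\alpha_x\|,\qquad\sqrt{\tilde p(x)}=\|\tilde\alpha_x\|,\qquad\int\|\alpha_x-\tilde\alpha_x\|^2dx\le\lambda\eps/2 .$$
The first claim follows. Put $u_x(m)=(x-m)/\sqrt\lambda$. By (\ref{score}) and direct differentiation of $\tilde p$,
$$-2\sqrt\lambda\,\nabla\sqrt p=\frac{\langle\alpha_x,u_x\alpha_x\rangle}{\|\alpha_x\|}+\sqrt{\lambda p}\;\E[\eta|F=x],\qquad-2\sqrt\lambda\,\nabla\sqrt{\tilde p}=\frac{\langle\tilde\alpha_x,u_x\tilde\alpha_x\rangle}{\|\tilde\alpha_x\|}.$$
The term containing $\eta$ has squared $L^2(dx)$ norm at most $\lambda\eps$.

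Split $u_x$ according to whether $|u_x|^2\le8\ell$. If $|\theta|\le T$, the map $\alpha\mapsto\langle\alpha,\theta\alpha\rangle/\|\alpha\|$, extended by $0$ at $0$, is $3T$-Lipschitz. So the difference of the truncated parts has squared norm at most $36\lambda\ell\eps$.

By Jensen's inequality, the two remaining parts have squared norms at most $\E[|Y|^2\ind_{\{|Y|^2>8\ell\}}]$, for $Y=(F-M)/\sqrt\lambda$ and $Y=N'$ respectively. In both cases $D(Y\|Z)\le\lambda\eps/2$, by (\ref{conv}). We conclude with (\ref{tail}).
\end{proof}

\begin{lem}\label{gevrey}
Let $\tilde p$ be the density of $M+\sqrt\lambda N'$ for an arbitrary random vector $M$. Then $\|\partial_j^k\sqrt{\tilde p}\|_2\le(2k^3/\lambda)^{k/2}$ for all $k\ge1$ and $j\le d$.
\end{lem}
\begin{proof}
The ratio $\partial_j^m\tilde p/\tilde p$ is the conditional expectation of $(-1)^m\lambda^{-m/2}H_m(N_j')$ given $M+\sqrt\lambda N'$, where $H_m$ is the monic Hermite polynomial. For $m\le k$, hypercontractivity bounds its norm in $L^{2k/m}(\tilde p)$ by
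$$\lambda^{-m/2}(2k/m)^{m/2}\sqrt{m!}\le(2k/\lambda)^{m/2}.$$
By Fa\`a di Bruno's formula,
$$\partial_j^k\sqrt{\tilde p}=\sqrt{\tilde p}\;\sum_\pi c_{|\pi|}\prod_{b\in\pi}\frac{\partial_j^{|b|}\tilde p}{\tilde p},$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ and $|c_l|\le l!$. By H\"older's inequality, each product has norm at most $(2k/\lambda)^{k/2}$ in $L^2(\tilde p)$. The sum $\sum_\pi|\pi|!$ counts ordered partitions, so it is at most $k^k$.
\end{proof}

For exact Gaussian mixtures, bounds on scores by the Hellinger distance times logarithms go back to Jiang and Zhang \cite{JZ}; see \cite{CW} for sharp versions. Lemma \ref{close} carries this phenomenon over to $F$.

\begin{thm}\label{rev}
For every $\ell\ge1$,
\begin{equation}\label{revlsi}
I(F\|Z)\le C\big(\ell^3(D(F\|Z)+\eps)+e^{-\ell}\big).
\end{equation}
Consequently, $I(F\|Z)\le C\delta\log^6(e+1/\delta)$ for every positive $\delta\ge W_2^2(F,Z)+\eps$.
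\end{thm}
\begin{proof}
Let $\phi$ be the density of $Z$, and write $D=D(F\|Z)$. Since $2\nabla\sqrt\phi+x\sqrt\phi=0$,
$$I(F\|Z)=\|2\nabla\sqrt p+x\sqrt p\|_2^2\le8\|\nabla(\sqrt p-\sqrt\phi)\|_2^2+2\int|x|^2(\sqrt p-\sqrt\phi)^2dx .$$
Splitting the last integral at $|x|^2=8\ell$ and using (\ref{tail}), we bound it by $C(\ell D+e^{-\ell})$.

Put $g=\sqrt{\tilde p}-\sqrt\phi$, so that $\|g\|_2^2\le2D+\lambda\eps$. Lemma \ref{gevrey} applies to both $\tilde p$ and $\phi$. Split the Fourier integral at $|\xi_j|=b$, where $b^2=2ek^3/\lambda$. This gives
$$\|\partial_jg\|_2^2\le b^2\|g\|_2^2+b^{2-2k}\|\partial_j^kg\|_2^2\le b^2\big(\|g\|_2^2+4e^{-k}\big).$$
Taking $k=\lceil2\ell\rceil$ and adding Lemma \ref{close}, we get (\ref{revlsi}).

If $W_2(F,Z)<\infty$, then $F\in L^2$ and $I(F\|Z)<\infty$. Insert the HWI inequality into (\ref{revlsi}) and absorb $I(F\|Z)$ on the left. We get $I(F\|Z)\le C(\ell^6\delta+e^{-\ell})$. Choose $\ell=\log(e+1/\delta)$.
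\end{proof}

\begin{thm}\label{weak}
Let $d$ and $\lambda$ be fixed, and let $F_n$ have $\lambda$-lifts whose defects tend to zero. If $F_n\to Y$ in law, then $Y$ has a density and
$$\sqrt{p_{F_n}}\to\sqrt{p_Y}\quad\text{in }H^1(\R^d).$$
In particular $I(F_n)\to I(Y)$. If also $\E|F_n|^2\to\E|Y|^2<\infty$, then $I(F_n\|Y)\to0$.
\end{thm}
\begin{proof}
Write $p_n=p_{F_n}$. By Lemma \ref{close}, $\sqrt{p_n}-\sqrt{\tilde p_n}\to0$ in $H^1$. So $M_n+\sqrt\lambda N'\to Y$ in law, and $(M_n)$ is tight. Along any subsequence on which $M_n\to M$ in law, $\tilde p_n$ converges pointwise to the density $q$ of $M+\sqrt\lambda N'$. This must be the density of $Y$. By Scheff\'e's lemma, $\sqrt{\tilde p_n}\to\sqrt q$ in $L^2$, along the whole sequence. Lemma \ref{gevrey} with $k=2$ and the inequality $\|\partial_jg\|_2^2\le\|g\|_2\|\partial_j^2g\|_2$ upgrade this to $H^1$.

Realize $Y$ as $M+\sqrt\lambda N'$. Then $\rho_Y(x)=-\lambda^{-1/2}\E[N'|Y=x]$ and $\E[e^{|N'|^2/2}|Y=x]=(2\pi\lambda)^{-d/2}/q(x)$. Also $q(x)\ge c\,e^{-|x|^2/\lambda}$ for some $c>0$. Jensen's inequality thus gives $|\rho_Y(x)|^2\le C_Y(1+|x|^2)$. Hence
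\begin{align*}
I(F_n\|Y)&=\|2\nabla\sqrt{p_n}-\rho_Y\sqrt{p_n}\|_2^2\\
&\le8\|\nabla(\sqrt{p_n}-\sqrt q)\|_2^2+2C_Y\int(1+|x|^2)(\sqrt{p_n}-\sqrt q)^2dx .
\end{align*}
If second moments converge, then $|F_n|^2$ is uniformly integrable and the last integral tends to zero.
\end{proof}

\section{Applications}\label{s4}
\subsection{Equivariant statistics}
\begin{thm}\label{main1}
Let $X_1,X_2,\dots$ be i.i.d.

\noindent(a) Assume $I(X_1)<\infty$. Fix $d$ and consider designs with $L\to0$. If equivariant statistics $F_n$ converge in law to $Y$, then $\sqrt{p_{F_n}}\to\sqrt{p_Y}$ in $H^1$. If also $\E|F_n|^2\to\E|Y|^2<\infty$, then $I(F_n\|Y)\to0$. In particular,
$$I(F_n\|Z)\to0\iff F_n\to Z\text{ in law and }\E|F_n|^2\to d .$$

\noindent(b) Assume $I(X_1)=\infty$ and $0<{\rm Var}(X_1)<\infty$. In the location model there are equivariant $F_n$ such that $W_2(F_n,Z)\to0$, while the total variation distance between $F_n$ and $Z$ tends to $1$.
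\end{thm}
\begin{proof}
Since $\Omega\to0$, part (a) follows from Lemma \ref{eqlift}, Theorem \ref{weak} and (\ref{chain}).

For (b), we may assume $\E X_1=0$. We first construct estimators which are faster than $n^{-1/2}$, a phenomenon known from \cite{PS}. The functional $g\mapsto\E g'(X_1)$ on $C_c^\infty$ is unbounded for the norm $\|g(X_1)\|_2$. Otherwise the Riesz theorem would provide a square integrable score. So for each $\gamma>0$ there is $g\in C_c^\infty$ with $\E g'=1$ and $\E g^2\le\gamma$. With $\bar X$ the sample mean, the statistic
$$T=\bar X+\frac1n\sum_i\big(g(X_i-\bar X)-\E g\big)=\frac1n\sum_i\big(g(X_i)-\E g\big)+\theta_n\bar X$$
is translation equivariant. Here $\theta_n=1-\frac1n\sum_i\int_0^1g'(X_i-t\bar X)dt$ is bounded and tends to zero almost surely. As $n\bar X^2$ is uniformly integrable, $\limsup n\E T^2\le\gamma$. A diagonal argument gives translation equivariant $T_n$ and positive $\delta_n\to0$ with $\|\sqrt n\,T_n\|_2\le\delta_n^2$.

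The statistic $V_n=(n{\rm Var}X_1)^{-1/2}\sum_{i\le n/2}(X_{2i}-X_{2i-1})$ is translation invariant and tends to $Z$ in $W_2$. Hence
$$F_n=\sqrt n\,T_n+\delta_n\lfloor V_n/\delta_n\rfloor$$
is equivariant and tends to $Z$ in $W_2$. With probability at least $1-\delta_n$, it lies within $\delta_n^{3/2}$ of the lattice $\delta_n\mathbb Z$. For $Z$ this event has probability $O(\delta_n^{1/2})$.
\end{proof}

\begin{rem}
Part (a) upgrades every known limit theorem with second moments for an equivariant estimator, with no further work. This covers quantiles, trimmed means, rank estimators and quantile regression. For example, by \cite{PS}, the normalized Pitman estimator converges in Fisher information whenever $I(X_1)<\infty$ and $\E|X_1|^\gamma<\infty$ for some $\gamma>0$.

Part (a) also identifies two notions of efficiency. A location estimator $T_n$ carries the information $nI(\sqrt n\,T_n)$ about the parameter, out of the $nI(X_1)$ in the sample. If $\sqrt n\,T_n\to\sigma Z$ in law, the fraction retained tends to $1/(\sigma^2I(X_1))$. This is exactly the efficiency measured by asymptotic variance.
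\end{rem}

\begin{thm}\label{main2}
Let $X_1,\dots,X_n$ be independent with $I(X_i)\le\kappa$, and let $F$ be equivariant.

\noindent(a) If $F=W+\Delta$ with $W$ as in (\ref{W}), then
$$I(F\|Z)\le C_\kappa\Big(\E|\Delta|^2+\sum_i|a_i|^4\E\psi_i^4+\Omega\Big).$$
The constant does not depend on $n$, $d$ or $A$.

\noindent(b) With $\delta=W_2^2(F,Z)+\Omega$, we have
$$W_2^2(F,Z)\le I(F\|Z)\le C_{\kappa,d}\,\delta\log^6(e+1/\delta).$$
\end{thm}
\begin{proof}
The lift of Lemma \ref{eqlift} satisfies $\E[SS^T]=\sum_ia_ia_i^TI(X_i)\le\kappa\,\Id$. Apply Theorem \ref{lin} for (a), and Theorem \ref{rev} with (\ref{chain}) for (b).
\end{proof}

\subsection{Classical estimators}
Let the observations be i.i.d. with a regular density $f$, distribution function $P$ and empirical distribution function $P_n$. Then $\Omega=O(L)$, and $f$ is bounded and of bounded variation. We put $\sigma^2=\E\psi^2$, where $\psi$ is the influence function. Dividing an equivariant statistic by $\sigma$ gives an equivariant function of the $X_i/\sigma$. By Theorem \ref{main2}(a), it only remains to estimate the linearization error in $L^2$.

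\begin{cor}\label{loc}
In each of the following cases, $I(\sqrt n\,T_n/\sigma\,\|\,Z)=O(1/n)$.

\noindent(i) {\rm($M$-estimators)} $T_n$ is an equivariant root of $\sum_i\psi(X_i-t)=0$ with $\E T_n^4=O(n^{-2})$. Here $\psi$ is absolutely continuous, $\psi'$ has bounded variation, $\E\psi=0$, $\E\psi'=1$ and $\E\psi^4<\infty$.

\noindent(ii) {\rm($L$-estimators)} $T_n=\int_0^1w\,(P_n^{-1}-P^{-1})$, where $w$ is Lipschitz, $\int_0^1w=1$ and $\E X_1^4<\infty$. Here $\psi(y)=-\int w(P(x))(\ind_{\{y\le x\}}-P(x))dx$.

\noindent(iii) {\rm(Hodges--Lehmann)} $f$ is even, $T_n$ is the median of the averages $(X_i+X_j)/2$, $i<j$, and $\E T_n^4=O(n^{-2})$. Here $\psi=(P-\frac12)/\int f^2$.
\end{cor}
\begin{proof}
Put $Q_n=T_n-\frac1n\sum_i\psi(X_i)$. We need $\E Q_n^2=O(n^{-2})$. The Dvoretzky--Kiefer--Wolfowitz inequality shows that $k_n=\sup|P_n-P|$ satisfies $\E k_n^4=O(n^{-2})$.

(i) We have $Q_n=\int_0^{T_n}\big(1-\frac1n\sum_i\psi'(X_i-t)\big)dt$. The integrand is at most the total variation of $\psi'$ times $k_n+\|f\|_\infty|t|$ in absolute value. So $|Q_n|\le C|T_n|(k_n+|T_n|)$.

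(ii) If $H'=w$, then $T_n=-\int(H(P_n)-H(P))dx$. Hence $|Q_n|\le C\int(P_n-P)^2dx$. Now $P_n-P$ is the mean of $n$ i.i.d. centered vectors of $L^2(\R)$ whose squared norms are at most $|X_i|+\E|X_1|$. So the fourth moment of its norm is $O(n^{-2})$. Also $|\psi(y)|\le C(1+|y|)$, so $\E\psi^4<\infty$.

(iii) Let $H(t)=\mathbb P(X_1+X_2\le2t)$. Then $H(0)=\frac12$, $H'(0)=2\int f^2$, and $H''$ is bounded. The proportion of averages not exceeding $t$ has the Hoeffding decomposition
$$H(t)+\frac2n\sum_i\big(P(2t-X_i)-H(t)\big)+D_n(t),$$
and it equals $\frac12+O(n^{-2})$ at $t=T_n$ almost surely. The degenerate $U$-process $D_n$ is indexed by a bounded Euclidean class, so $\E\sup_tD_n(t)^2=O(n^{-2})$ by \cite{Sh}. The middle term equals $-\frac{H'(0)}n\sum_i\psi(X_i)$ at $t=0$. Its derivative is bounded by $Ck_n$, because $f$ has bounded variation. Therefore $|Q_n|\le C\big(|T_n|(k_n+|T_n|)+\sup_t|D_n(t)|+n^{-2}\big)$.
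\end{proof}
For Huber's estimator and in case (iii), the condition $\E T_n^4=O(n^{-2})$ holds if $\E X_1^8<\infty$. Indeed, Hoeffding's inequalities give $\mathbb P(|T_n|>t)\le2e^{-cn\min(t,1)^2}$, and $|T_n|\le\max_i|X_i|+C$.

\begin{cor}\label{reg}
Assume $\E X_1^4<\infty$. Let $\psi'$ be Lipschitz with $0<c\le\psi'\le c^{-1}$, and let $\E\psi=0$, $\E\psi'=1$. Let $T\in\R^d$ solve $\sum_ia_i\psi(X_i-\langle a_i,T\rangle)=0$. Then
$$I(T/\sigma\,\|\,Z)\le CL,$$
where $C$ depends only on $f$ and $\psi$.
\end{cor}
\begin{proof}
The map $\Phi(t)=-\sum_ia_i\psi(X_i-\langle a_i,t\rangle)$ has Jacobian at least $c\,\Id$. So $T$ exists, is unique and is equivariant, and $|T-W|\le|\Phi(W)|/c$ for $W=\sum_ia_i\psi(X_i)$. Put $h_{ij}=\langle a_i,a_j\rangle$ and $\eta_i=\psi'(X_i)-1$, and note that $\sum_jh_{ij}^2=|a_i|^2$. By Taylor's formula,
$$\Phi(W)=\sum_{i\ne j}a_ih_{ij}\eta_i\psi(X_j)+\sum_ia_i|a_i|^2\eta_i\psi(X_i)+\sum_ia_i\theta_i,\qquad|\theta_i|\le C\langle a_i,W\rangle^2 .$$
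In the first sum, terms belonging to different pairs $\{i,j\}$ are orthogonal. Its mean square is thus at most $C\sum_{i,j}|a_i|^2h_{ij}^2=CL$. For the other two sums, use (\ref{design}) and $\E\langle a_i,W\rangle^4\le3|a_i|^4\E\psi^4$. We obtain $\E|T-W|^2\le CL$.
\end{proof}
For designs with leverages $O(d/n)$, the whole vector $T$ is therefore asymptotically normal in Fisher information, entropy and total variation once $d^2/n\to0$.

\subsection{Statistics without equivariance}
Without equivariance we need regularity in one direction only. Let $\partial$ denote the derivative along $n^{-1/2}(1,\dots,1)$.

\begin{thm}\label{noneq}
Let the observations be i.i.d. with a regular density and $\E\rho'^4<\infty$. Let $F:\R^n\to\R$ be Borel and twice continuously differentiable along this direction, with $\partial F>0$. Put $V=1/\partial F$. If $F=n^{-1/2}\sum_i\psi(X_i)+\Delta$ with $\E\psi=0$ and $\E\psi^2=1$, then
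$$I(F\|Z)\le C\Big(\frac{\E\psi^4}n+\E\Delta^2+\|V-1\|_4^2+\|\partial V\|_2^2\Big),$$
where $C$ depends only on the density.
\end{thm}
\begin{proof}
Assume that the right hand side is finite. Take $R=-n^{-1/2}\sum_i\rho(X_i)$, $J=I(X_1)=\E[\partial R]$, $\kappa=2J+2$ and $\lambda=1/(4+8\kappa)$. The argument of Lemma \ref{eqlift}, applied to $qV\varphi(F,R)$, gives (\ref{ibp}) with $S=VR-\partial V$ and $K=V\partial R$. Then
$$S-R=(V-1)R-\partial V,\qquad K-J=(V-1)\partial R+(\partial R-J).$$
Since $R$ and $\partial R$ are bounded in $L^4$, we get $\eps\le C(n^{-1}+\|V-1\|_4^2+\|\partial V\|_2^2)$. If $\eps\le1$, then $\E S^2\le\kappa$ and Theorem \ref{lin} applies. If $\eps>1$, then $I(F\|Z)\le\E(S-F)^2\le C(\eps+\E\Delta^2)$.
\end{proof}

\begin{exam}
Suppose in addition that $\E X_1=0$, $\E X_1^2=1$ and $\E X_1^4<\infty$. Let $F=\sqrt n(H(\bar X)-H(0))$, where $H'(0)=1$, $\inf H'>0$ and $H''$ is bounded and continuous. Then $V=1/H'(\bar X)$ and $|\Delta|\le C\sqrt n\,\bar X^2$, so $I(F\|Z)=O(1/n)$. This rate is obtained in \cite{Dung} under eighth moments and conditions on Stein kernels. Neither set of hypotheses on the density contains the other.
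\end{exam}

\section{Further remarks}\label{s5}
\subsection{Fisher information and dependent observations}
Definition \ref{lift} does not refer to independence. In the next result no mixing rate is assumed and, in contrast with \cite{J}, no noise is added to the statistic.

\begin{prop}
Let $(X_i)$ be a stationary ergodic Markov chain on $\R$ with a positive $C^2$ transition density $k(x,y)$ and $I(X_1)<\infty$. Put $s=-(\partial_x+\partial_y)\log k$ and $\dot s=(\partial_x+\partial_y)s$. Assume that $s(X_1,X_2)$ and $\dot s(X_1,X_2)$ are square integrable. Then the conclusions of Theorem \ref{weak} hold for every sequence of equivariant statistics in the location model that converges in law. In particular, they hold for normalized sums which satisfy the central limit theorem.
\end{prop}
\begin{proof}
The argument of Lemma \ref{eqlift} gives (\ref{ibp}) with
$$R=\frac1{\sqrt n}\sum_{i<n}s(X_i,X_{i+1}),\qquad S=R-\frac{\rho_{X_1}(X_1)}{\sqrt n},\qquad K=\frac1n\sum_{i<n}\dot s(X_i,X_{i+1}).$$
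Take $J=\E\dot s(X_1,X_2)$ and fix $\lambda\le1/4$ with $\lambda J\le1/2$. The defect tends to zero by the mean ergodic theorem.
\end{proof}

\subsection{Sharpness of the bounds}
Neither term in (B) can be improved in general. For standard normal observations and $F=A^TX+v$, with $v$ constant, we have $I(F\|Z)=|v|^2=\E|\Delta|^2$.

For the term $L$, let the observations be centered with unit variance, $\E X_1^3\ne0$ and $\E X_1^4<\infty$. Split $n=dm$ observations into $d$ blocks, and let $F$ list the normalized block sums. Then $\Delta=0$ and $L=d/m=d^2/n$. A block sum $Z_m$ satisfies
$$\E\big[(\rho_{Z_m}(Z_m)+Z_m)(Z_m^2-1)\big]=\E X_1^3/\sqrt m .$$
The Cauchy--Schwarz inequality and the independence of the blocks give
$$I(F\|Z)\ge\frac{(\E X_1^3)^2}{2+\E X_1^4}\,L .$$
So the rate in Corollary \ref{reg} and the threshold $d\asymp\sqrt n$ are optimal over designs.

We do not claim that the power of the logarithm in (C) is optimal. For plain i.i.d. sums, the hypotheses of \cite{BCG,JB} are weaker than ours. Theorem \ref{main1}(b) shows that, for the class of all equivariant statistics, finite Fisher information of a single observation cannot be relaxed.

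\end{document}
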